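\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{euscript}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lm}[thm]{Lemma}

\newcommand{\msc}{\mathscr}
\newcommand{\op}{\operatorname}
\newcommand{\join}{\vee}
\newcommand{\meet}{\wedge}
\newcommand{\bjoin}{\bigvee}
\newcommand{\bmeet}{\bigwedge}
\newcommand{\fil}{{\uparrow}}
\newcommand{\id}{{\downarrow}}
\newcommand{\vare}{\varepsilon}
\newcommand{\yields}{\rightsquigarrow}
\newcommand{\A}{\mathbf A}
\newcommand{\K}{\mathbf K}
\renewcommand{\L}{\mathbf L}
\newcommand{\M}{\mathbf M}
\newcommand{\R}{\mathbf R}
\renewcommand{\S}{\mathbf S}

\begin{document}

\title[Congruence lattices in semidistributive varieties]%
{The Finite Lattice Representation Problem for Semilattices with
Operators and for Semidistributive Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
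Freese, Kearnes and Nation proved that the congruence lattice of a finite
algebra in a congruence meet semidistributive variety is upper bounded.
We prove the converse: every finite upper bounded lattice is isomorphic to
$\op{Con}(\S,+,\msc F)$ for a finite semilattice $\S$ and a set $\msc F$ of
endomorphisms.  We also prove that a finite lattice is the congruence
lattice of a finite algebra in a congruence join semidistributive variety
if and only if it is bounded in the sense of McKenzie, and that the variety
can then be taken to be congruence $n$-permutable for some $n$.  Thus the
finite lattice representation problem, which is undecidable in general, has
a complete solution for each of the three Hobby--McKenzie classes that omit
the abelian types.
\end{abstract}

\maketitle

\section{Introduction}

Adaricheva and Nation showed that every lattice of quasi-equational theories
is the congruence lattice of a semilattice with operators~\cite{AN1}.  In
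\cite{AN2} they asked which finite meet semidistributive lattices are
congruence lattices of this kind.  Their main examples, the dual leaf and the
dual near-leaf, are represented on infinite semilattices.  This cannot be
avoided: those lattices are not upper bounded, and Freese, Kearnes and Nation
proved that the congruence lattice of a finite algebra in a congruence meet
semidistributive variety is always upper bounded~\cite{FKN}.  We ask whether
there is any other obstruction to a finite representation.

This is a case of the finite lattice representation problem, which asks for
the congruence lattices of finite algebras.  It has recently been shown that
some finite lattices are not representable~\cite{OAI2}, and that
representability is undecidable~\cite{OAI1}.  One can still pose the problem
for the algebras satisfying a given Mal'cev condition.  For congruence
distributivity the answer is classical: by a theorem of Dilworth, every finite
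distributive lattice is the congruence lattice of a finite lattice.  We settle
the problem for the two semidistributive laws.

\begin{itemize}
\item A finite lattice is the congruence lattice of a finite algebra in a
congruence meet semidistributive variety if and only if it is upper bounded.
Semilattices with operators suffice (Theorem~\ref{meetthm}).
\item A finite lattice is the congruence lattice of a finite algebra in a
congruence join semidistributive variety if and only if it is bounded.  The
variety can be taken to be congruence $n$-permutable for some $n$
(Theorem~\ref{jointhm}).
\item The finite intervals in the lattices of equational theories of locally
finite, congruence meet semidistributive varieties are exactly the finite
upper bounded lattices (Corollary~\ref{varieties}).
\end{itemize}
In each case the necessity of the condition follows from~\cite{FKN}, and the
new part is its sufficiency.

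Two earlier results come close.  Repnitski\u{\i}~\cite{VBR} and
Adaricheva~\cite{KA} showed that every finite lower bounded lattice
\emph{embeds} into the lattice of subsemilattices of a finite semilattice.
Dually, every finite upper bounded lattice embeds into the congruence lattice
of a finite semilattice.  Pudl\'ak and T\r{u}ma~\cite{PT} showed that finite
lower bounded lattices are congruence lattices of finite algebras, and the
class of such congruence lattices is self-dual~\cite{HK}, but these
representations come with no Mal'cev condition.  Here we need the full
congruence lattice and the Mal'cev condition together.  The method of adding
operators to cut a subsemilattice lattice down to a given sublattice is used
throughout~\cite{AHNN}.  Our second construction generalizes the algebras of
Polin~\cite{SVP}, as analyzed by Day and Freese~\cite{DF}, whose operations
are divided into external and internal ones.

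We now collect the facts that will be quoted.  A finite lattice is \emph{lower
bounded} if it is the image of a finitely generated free lattice under a
homomorphism in which each element has a least preimage.  \emph{Upper bounded}
is defined dually, and \emph{bounded} means both.  These properties pass to
sublattices.  The first three facts below are in Chapter~II of~\cite{FJN}; see
also Day~\cite{AD}.

\begin{enumerate}
\item[(B1)] The join irreducible elements of a finite lower bounded lattice
can be listed as $p_1,\dots,p_n$ so that, whenever $p_k \leq q \join r$ with
$p_k \nleq q$ and $p_k \nleq r$,
\[ p_k \leq \bjoin \{ p_i : i<k, \text{ and } p_i \leq q \text{ or }
   p_i \leq r \} . \]
(The dependency relation $D$ has no cycles, and $p \,D\, p'$ for every $p'$ in
a minimal nontrivial join cover of $p$.)
\item[(B2)] A finite lattice is bounded if and only if it can be obtained from
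the one-element lattice by successively doubling intervals.
\item[(B3)] A finite, upper bounded, join semidistributive lattice is bounded.
\item[(B4)] If a finite algebra $\A$ lies in a congruence meet
semidistributive variety, then $\op{Con}\,\A$ is upper bounded~\cite{FKN}.
Every variety with a semilattice operation is congruence meet
semidistributive~\cite{DP}.
\item[(B5)] A locally finite variety is congruence meet semidistributive iff
it omits types $\mathbf 1,\mathbf 2$.  It is congruence join semidistributive
iff it omits types $\mathbf 1,\mathbf 2,\mathbf 5$.  It is congruence
$n$-permutable for some $n$ iff it omits types $\mathbf 1,\mathbf 4,\mathbf 5$.
See Theorems 9.10, 9.11 and 9.14 of~\cite{HM}, and~\cite{KK}.
\end{enumerate}

An \emph{operator} on a join semilattice $(\S,+)$ is an endomorphism.  When
$0$ is listed among the operations, as in~\cite{AN1,AN2}, operators are also
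required to fix $0$.  We write $\K \dot+ \mathbf 1$ for the lattice $\K$ with
a new greatest element.

\section{Labelled semilattices} \label{labelled}

Congruences of a finite semilattice are dual to subsemilattices~\cite{FN}, and
the first construction is easier to see on that side.  Throughout this section
$\L$ is a finite lattice.

A \emph{labelled semilattice} is a finite meet semilattice $F$ with a greatest
element $1$, together with a map $\varphi : F \to L$ such that
\begin{enumerate}
\item[(L1)] $\varphi(z)=0$ if and only if $z=1$,
\item[(L2)] $\varphi(x \meet y) \leq \varphi(x) \join \varphi(y)$,
\item[(L3)] if $\varphi(z) \leq q \join r$, then $z = x \meet y$ for some $x$,
$y$ with $\varphi(x) \leq q$ and $\varphi(y) \leq r$.
\end{enumerate}
By induction, and (L1) for the empty join, (L3) extends to all finite joins.
A finite product of labelled semilattices is again one, if each tuple is
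labelled by the join of the labels of its entries.

Let $z$ and $z'$ be elements of labelled semilattices, possibly different
ones.  We write $z \yields z'$ if there is a map $h : \fil z \to \fil z'$ that
preserves $\meet$ and $1$ and satisfies
\[ h(z)=z', \qquad \varphi(h(x)) \leq \varphi(x) \text{ for all } x \geq z . \]
This relation is reflexive and transitive, and it depends only on the two
labelled filters.  A collection of labelled semilattices is \emph{coherent} if
$z \yields z'$ whenever $z$ and $z'$ lie in members of the collection and
$\varphi(z') \leq \varphi(z)$.

\begin{lm} \label{prod1}
If a collection of labelled semilattices is coherent, then so is the
collection of all finite products of its members.
\end{lm}

\begin{proof}
Let $z=(z_i)$ lie in a product, and suppose $\varphi(z') \leq \varphi(z)$.
Maps into a product can be built one coordinate at a time, so we may assume
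that $z'$ lies in a member of the collection.  By (L3), $z' = \bmeet_i x_i$
with $\varphi(x_i) \leq \varphi(z_i)$.  Let $h_i$ witness $z_i \yields x_i$.
Then $h(y) = \bmeet_i h_i(y_i)$ witnesses $z \yields z'$, by (L2).
\end{proof}

\begin{lm} \label{build}
If\/ $\L$ is lower bounded, then there is a labelled semilattice $F$ such that
$\{F\}$ is coherent and $\varphi(F)=L$.
\end{lm}

\begin{proof}
List the join irreducibles as in (B1), and let $L_k$ be the set of joins of
subsets of $\{p_1,\dots,p_k\}$.  We construct $F_k$ with $\{F_k\}$ coherent
and $\varphi(F_k)=L_k$, starting from $F_0=\{1\}$.

Suppose that $F_{k-1}$ is given, and put $p=p_k$.  Let
$U = \{ u \in L_{k-1} : u \geq p \}$, a set which may be empty.  For each
$u \in U$ choose $z_u \in F_{k-1}$ with $\varphi(z_u)=u$, noting that
$z_u \neq 1$.  Define
\[ P = \{\star\} \cup \prod_{u \in U} \bigl( \fil z_u - \{z_u\} \bigr), \]
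where the tuples are ordered componentwise and $\star$ is a new least element.
Then $P$ is a meet semilattice.  The meet of two tuples $x$, $y$ is $\star$ if
$x_u \meet y_u = z_u$ for some $u$, and otherwise it is computed
componentwise.  Label the tuples as in $F_{k-1}^{\,U}$, and set
$\varphi(\star)=p$.

For $x > z_u$ in $F_{k-1}$, let $\sigma_u(x)$ be the tuple with $x$ in
position $u$ and $1$ elsewhere.  Put $\sigma_u(z_u)=\star$.  The map
$\sigma_u : \fil z_u \to P$ preserves $\meet$ and $1$.  It does not increase
labels, since $p \leq u$.

\medskip
{\bf Claim 1:} $P$ is a labelled semilattice.
Condition (L1) is clear.  For (L2), the only case to check is that of two
tuples with $x \meet y = \star$.  Then $x_u \meet y_u = z_u$ for some $u$, so
that $p \leq u \leq \varphi(x) \join \varphi(y)$.

If $z$ is a tuple, then $\fil z$ is the same labelled filter in $P$ as in
$F_{k-1}^{\,U}$, so (L3) holds at $z$.  It remains to consider
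$\varphi(\star) = p \leq q \join r$.  If $p \leq q$ or $p \leq r$, we use
$\star = \star \meet 1$.  Otherwise (B1) provides $u \in U$ with
$u \leq q \join r$.  Write $z_u = x \meet y$ in $F_{k-1}$, with
$\varphi(x) \leq q$ and $\varphi(y) \leq r$.  Then
$\star = \sigma_u(x) \meet \sigma_u(y)$ is the required decomposition.

\medskip
{\bf Claim 2:} $\{F_{k-1},P\}$ is coherent.
Call an element \emph{old} if it lies in $F_{k-1}$ or in $P-\{\star\}$.  Its
labelled filter is then a filter in a power of $F_{k-1}$.  Hence its label is
in $L_{k-1}$, and Lemma~\ref{prod1} takes care of all pairs of old elements.

Let $z$ be old with $\varphi(z) \geq p$.  Then $u=\varphi(z)$ is in $U$, and
$z \yields z_u \yields \star$, the second step being witnessed by $\sigma_u$.

Let $z'$ be old with $\varphi(z') \leq p$.  For each $u \in U$ we have
$\varphi(z') \leq u$, so there is a map $h_u$ witnessing $z_u \yields z'$.
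Define $h : P \to \fil z'$ by
\[ h(\star)=z', \qquad h(x) = \bmeet_{u \in U} h_u(x_u)
   \ \text{ for a tuple } x. \]
This map preserves $1$ and does not increase labels.  If $x$ and $y$ are
tuples with $x \meet y = \star$, then
$h(x) \meet h(y) = \bmeet_u h_u(x_u \meet y_u)$.  Every term of this meet is
at least $z'$, and one of them is $h_u(z_u)=z'$.  So $h$ preserves the meet in
this case, and the other cases are immediate.  Thus $\star \yields z'$.

\medskip
Now let $F_k = F_{k-1} \times P$.  Its set of labels is $L_k$, and $\{F_k\}$
is coherent by Claim~2 and Lemma~\ref{prod1}.  Take $F=F_n$.
\end{proof}

\section{Representations of upper bounded lattices} \label{upper}

Let $\L$ be a finite lower bounded lattice, and let $F$ be given by
Lemma~\ref{build}.  Adjoin a new least element $0$ to $F$, obtaining a finite
lattice $A$.  For $q \in L$ put
\[ A_q = \{0\} \cup \{ z \in F : \varphi(z) \leq q \} . \]
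Let $\msc H$ be the set of all maps $A \to A$ that preserve $\meet$, $0$ and
$1$, and carry each $A_q$ into itself.

\begin{lm} \label{subs}
The subalgebras of\/ $(A,\meet,1,\msc H)$ are $\{1\}$ and the sets $A_q$, and
$A_q \subseteq A_r$ if and only if $q \leq r$.
\end{lm}

\begin{proof}
Each $A_q$ is a subalgebra by (L1) and (L2).  The last assertion holds because
$\varphi(F)=L$.

If $h$ witnesses $z \yields z'$ in $F$, extend it to $A$ by setting $h(x)=0$
for $x \ngeq z$.  Since $\fil z$ is a filter, the extension preserves meets,
and so it belongs to $\msc H$.  In particular, taking $z=z'=1$ gives a member
of $\msc H$ that sends every element other than $1$ to $0$.  Hence any
subalgebra $X \neq \{1\}$ contains $0$.

Let $z_1,\dots,z_m$ be the nonzero elements of such an $X$, and let
$q = \bjoin_i \varphi(z_i)$.  Then $X \subseteq A_q$.  Conversely, if
$z' \in F$ and $\varphi(z') \leq q$, then $z' = \bmeet_i x_i$ with
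$\varphi(x_i) \leq \varphi(z_i)$.  By coherence, each $x_i$ is the image of
$z_i$ under a member of $\msc H$.  Therefore $z' \in X$.
\end{proof}

We pass to congruences by the usual duality, writing $+$ for the join of $A$.
For $h \in \msc H$, let $h^*(s)$ be the least $x$ with $s \leq h(x)$.  Then
\[ h^*(s) \leq x \quad\text{iff}\quad s \leq h(x), \]
so $h^*$ preserves $+$ and $0$.  As $h(0)=0$, it also maps $F$ into $F$.  Put
$\msc F = \{ h^* : h \in \msc H \}$.

For a meet subsemilattice $X$ of $A$ containing $1$, let $s \,\theta_X\, t$
mean that $s$ and $t$ have the same upper bounds in $X$.  The map
$X \mapsto \theta_X$ is a dual isomorphism onto $\op{Con}(A,+)$.  Its inverse
takes a congruence to the set of greatest elements of its blocks~\cite{FN}.

\begin{lm} \label{dual}
For $h \in \msc H$, we have $h(X) \subseteq X$ if and only if $\theta_X$ is
compatible with $h^*$.
\end{lm}

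\begin{proof}
Suppose $h(X) \subseteq X$ and $s \,\theta_X\, t$.  For $x \in X$, the
conditions $h^*(s) \leq x$, $s \leq h(x)$, $t \leq h(x)$ and $h^*(t) \leq x$
are all equivalent.  Thus $h^*(s) \,\theta_X\, h^*(t)$.

Conversely, suppose that $\theta_X$ is compatible with $h^*$.  Let $x \in X$,
and let $t$ be the greatest element of the block of $h(x)$.  Since
$h^*(h(x)) \leq x$, we get $h^*(t) \leq x$, that is, $t \leq h(x)$.  So
$h(x)=t \in X$.
\end{proof}

\begin{thm} \label{meetthm}
The following are equivalent for a finite lattice $\K$.
\begin{enumerate}
\item $\K$ is upper bounded.
\item $\K \cong \op{Con}(\S,+,\msc F)$ for a finite semilattice with
operators.
\item $\K \dot+ \mathbf 1 \cong \op{Con}(\S,+,0,\msc F)$ for a finite
semilattice with $0$ and operators.
\item $\K$ is isomorphic to the congruence lattice of a finite algebra in a
congruence meet semidistributive variety.
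\end{enumerate}
\end{thm}

\begin{proof}
By (B4), condition (2) implies (4), and each of (3) and (4) implies (1).

Assume (1), and apply the construction above to the dual $\L$ of $\K$.
Lemmas \ref{subs} and~\ref{dual} give
$\op{Con}(A,+,0,\msc F) \cong \K \dot+ \mathbf 1$, which is (3).  Under this
isomorphism $\K$ corresponds to the subalgebras containing $0$, hence to the
congruences in which $\{0\}$ is a block.  The set $F = A-\{0\}$ is closed
under $+$ and $\msc F$.  So these congruences are obtained precisely by adding
the block $\{0\}$ to the congruences of $(F,+,\msc F)$.  This proves (2).
\end{proof}

By condition (3), a finite lattice with a unique coatom is the congruence
lattice of a finite semilattice with operators in the sense of~\cite{AN2} if
and only if it is upper bounded.

\section{Spaces over a lattice} \label{spaces}

The algebras of Section~\ref{upper} have only unary operations besides $+$.
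To obtain join semidistributivity we must carry ternary operations through the
induction, and for this it is better to work with congruences directly.

Let $\K$ be a finite lattice.  A \emph{$\K$-space} is a finite meet
semilattice $X$, together with a lattice homomorphism $x \mapsto \theta_x$
from $\K$ to $\op{Con}(X,\meet)$ such that $\theta_0$ is equality and
$\theta_1=X^2$.  The \emph{distance} $\delta(s,t)$ is the least $x \in K$ with
$s \,\theta_x\, t$.  A map between $\K$-spaces, or an operation on one, is
\emph{contractive} if it preserves every $\theta_x$.  It need not preserve
meets.

A finite product of $\K$-spaces is a $\K$-space, with the product relations.
So is a principal ideal $\id w$ of a $\K$-space, with the restricted
relations.  Here joins are preserved because the retraction
$s \mapsto s \meet w$ is contractive.

For a pair $(s,t)$ in $X$ and a pair $(s',t')$ in $Y$, write
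$(s,t) \yields (s',t')$ if $(s',t')$ lies in the equivalence relation on $Y$
generated by the pairs $(f(s),f(t))$ with $f : X \to Y$ contractive.  This
relation is reflexive and transitive.  A collection of $\K$-spaces is
\emph{coherent} if $(s,t) \yields (s',t')$ whenever both pairs lie in members
of the collection and $\delta(s',t') \leq \delta(s,t)$.

\begin{lm} \label{prod2}
A coherent collection remains coherent when principal ideals of its members,
or finite products of its members, are adjoined.
\end{lm}

\begin{proof}
A pair in $\id w$ has the same distance as in the whole space.  Each copy of
the pair yields the other, by way of the inclusion and the retraction.

Now let $s=(s_i)$ and $t=(t_i)$ lie in a product, and suppose that
$\delta(s',t') \leq \delta(s,t) = \bjoin_i \delta(s_i,t_i)$.  First let
$(s',t')$ lie in a member of the collection.  Then $s'$ and $t'$ are connected
by a path, each step of which has distance at most $\delta(s_i,t_i)$ for some
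$i$.  That step is yielded by $(s_i,t_i)$, and hence by $(s,t)$, since
projections are contractive.  If $(s',t')$ lies in a product, pass from $s'$
to $t'$ by changing one coordinate at a time.  The map that inserts a factor
into the product, with the other coordinates held fixed, is contractive.  So
the first case applies to each step.
\end{proof}

A \emph{descent} on a $\K$-space is a nonempty sequence $f_1,\dots,f_k$ of
contractive ternary operations satisfying
\begin{align}
&f_i(x,y,z) \leq x && \text{for } 1 \leq i \leq k, \label{below} \\
&f_1(x,z,z) = x, \label{first} \\
&f_i(x,x,z) = f_{i+1}(x,z,z) && \text{for } 1 \leq i < k, \label{link} \\
&f_k(x,x,z) = x \meet z . \label{last}
\end{align}
These equations make each $f_i$ idempotent.  We can \emph{pad} a descent by
putting copies of the first projection at its beginning, and copies of
$x \meet y \meet z$ at its end.  After padding to a common length, descents on
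the factors give a descent on a product.  By \eqref{below}, a descent
restricts to every principal ideal.

On the Boolean algebra $\{0,1\}$, the single operation
$x \meet (\neg y \join z)$ satisfies \eqref{below}--\eqref{last}.  Call any
padding $c_1,\dots,c_l$ of it a \emph{Boolean descent}.  A pair $u \leq v$ in
a $\K$-space $T$ is \emph{standard} if there are a descent $g_1,\dots,g_l$ on
$T$ and a Boolean descent $c_1,\dots,c_l$ for which the map
\[ \iota : (\{0,1\},c_1,\dots,c_l) \to (T,g_1,\dots,g_l),
   \qquad \iota(0)=u,\ \ \iota(1)=v, \]
is a homomorphism.

\begin{lm} \label{align}
If $(u_i,v_i)$ is a standard pair in $T_i$ for each $i$ in a finite set, then
$((u_i),(v_i))$ is a standard pair in $\prod_i T_i$, with distance
$\bjoin_i \delta(u_i,v_i)$.
\end{lm}

\begin{proof}
Pad each descent, along with its Boolean descent, until all the Boolean
descents are the same sequence.  Each $\iota_i$ remains a homomorphism, since
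it preserves meets.  Now take the product of the padded descents.
\end{proof}

The freedom to pad the factors differently is essential here.  It lets us
treat a join of several distances as the distance of a single two-element
subalgebra.

Let us say that a nonempty finite collection $\msc C$ of $\K$-spaces is
\emph{adequate} if
\begin{enumerate}
\item[(A1)] $\msc C$ is coherent,
\item[(A2)] every member of $\msc C$ has a descent,
\item[(A3)] every element of $\K$ is the distance of a standard pair in some
finite product of members of $\msc C$.
\end{enumerate}

\section{Doubling an interval} \label{doubling}

Let $I=[a,b]$ be an interval in a finite lattice $\K'$.  The lattice
$\K=\K'[I]$ obtained by doubling $I$ has universe
$(K'-I) \cup (I \times \{0,1\})$.  If $\pi : K \to K'$ is the natural
projection, then $x \leq y$ in $\K$ when $\pi x \leq \pi y$ and, in case both
elements lie in $I \times \{0,1\}$, their second coordinates are in order.
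The map $\pi$ is a lattice homomorphism.  Let $\beta(y)$ be the least preimage
of $y \in K'$, and put
\[ j=(a,1), \qquad m=(b,0) . \]
The following properties can be read off from the order.
\begin{enumerate}
\item[(D1)] $\beta(y) \leq x$ iff $y \leq \pi x$, and $\pi\beta(y)=y$.  Every
element of $\K$ has the form $\beta(y)$ or $\beta(y) \join j$.
\item[(D2)] If $a \leq \pi x$ and $\pi x \nleq b$, then $j \leq x$.
\item[(D3)] If $\pi x \leq b$, then $x \leq m$ or $j \leq x$.  Moreover,
$j \nleq m$, and $\beta(y) \leq m$ whenever $y \leq b$.
\end{enumerate}

\begin{lm} \label{step}
If there is an adequate collection of\/ $\K'$-spaces, then there is an
adequate collection of\/ $\K$-spaces.
\end{lm}

\begin{proof}
Let $\msc C$ be adequate for $\K'$.  We regard each $\K'$-space as a
$\K$-space by setting $\theta_x=\theta_{\pi x}$.  This leaves the contractive
maps unchanged, and it replaces each distance $y$ by $\beta(y)$.  In
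particular, coherence, descents and standard pairs are retained.  We will add
one new space $P$, built from an external space $E$ and an internal space $T$.

Let $T$ be a product of members of $\msc C$ containing a standard pair $(u,v)$
of $\K'$-distance $a$.  Fix $g_i$, $c_i$ and $\iota$ as in the definition of a
standard pair.

For each $y \in K'$ with $y \nleq b$, choose a product of members of $\msc C$
containing a pair $u_y \leq v_y$ of $\K'$-distance $y$.  Let $w_y$ be the
least element of the $\theta_b$-block of $v_y$.  Put $E = \prod_y \id w_y$,
and let $e=(w_y)$ be its greatest element.  Fix a descent $f_1,\dots,f_k$ on
$E$.  We need two properties of $e$.
\begin{enumerate}
\item[(E1)] The $\theta_b$-block of $e$ is $\{e\}$.
\item[(E2)] If $y \in K'$ and $y \nleq b$, then $s \,\theta_y\, e$ for some
$s \neq e$.
\end{enumerate}
The first holds by the choice of the elements $w_y$.  For the second, observe
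that $u_y \meet w_y \mathrel{\theta_y} v_y \meet w_y = w_y$.  If
$u_y \meet w_y$ were equal to $w_y$, then $w_y \leq u_y \leq v_y$ would give
$u_y \,\theta_b\, v_y$, contrary to $y \nleq b$.

Now let $P \subseteq E \times T \times \{0,1\}$ consist of the two
\emph{special} elements
\[ \bar u=(e,u,0), \qquad \bar v=(e,v,1), \]
together with all the triples $(s,t,0)$ with $s \neq e$.  This set is closed
under componentwise meets.  Call a pair of elements of $P$ \emph{ordinary} if
it is neither $(\bar u,\bar v)$ nor $(\bar v,\bar u)$.  For $x \in K$, define
the symmetric relation $\theta_x$ on $P$ as follows.
\begin{itemize}
\item An ordinary pair is in $\theta_x$ iff its projection to $E \times T$ is
in $\theta_{\pi x}$.
\item The pair $(\bar u,\bar v)$ is in $\theta_x$ iff $j \leq x$.
\end{itemize}
As $\pi j=a$, the projection $P \to E \times T$ preserves every $\theta_x$.

\medskip
{\bf Claim 1:} Each $\theta_x$ is an equivalence relation, and
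$\theta_{x \meet y}=\theta_x \cap \theta_y$.
Transitivity could fail only for a path
$\bar u \,\theta_x\, (s,t,0) \,\theta_x\, \bar v$ with $s \neq e$.  But then
$a \leq \pi x$, and $\pi x \nleq b$ by (E1), so that $j \leq x$ by (D2).  The
statement about meets follows from the definition.  Note also that $\theta_0$
is equality and $\theta_1=P^2$.

\medskip
{\bf Claim 2:} $\theta_{x \join y}=\theta_x \join \theta_y$.
For $w=(s,t,\vare) \in P$, define $\lambda_w : E \to P$ by
\[ \lambda_w(r) = \begin{cases} w & \text{if } r \meet s=e, \\
   (r \meet s,t,0) & \text{otherwise.} \end{cases} \]
For $s \neq e$, define $\mu_s : T \to P$ by $\mu_s(t)=(s,t,0)$.  The image of
any one of these maps contains at most one special element.  Hence they all
preserve every $\theta_x$.

Let $w=(s,t,\vare)$ and $w'=(s',t',\vare')$ form an ordinary pair with
$w \neq w'$.  Then $s''=s \meet s'$ differs from $e$, and
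\begin{equation} \label{path}
w=\lambda_w(s), \quad \lambda_w(s')=\mu_{s''}(t), \quad
\mu_{s''}(t')=\lambda_{w'}(s), \quad \lambda_{w'}(s')=w' .
\end{equation}
Thus $w$ and $w'$ are connected by three steps, each an image of $(s,s')$ or
of $(t,t')$.  Since $E$ and $T$ are $\K$-spaces, it follows that an ordinary
pair in $\theta_{x \join y}$ lies in $\theta_x \join \theta_y$.

Next suppose $j \leq x \join y$.  We must connect $\bar u$ to $\bar v$, and we
may assume that $j \nleq x$ and $j \nleq y$.  If $\pi x$ and $\pi y$ were both
below $b$, then (D3) would give $j \leq x \join y \leq m$, which is false.  So
say $\pi x \nleq b$.  By (E2) there is $s \neq e$ with
$s \,\theta_{\pi x}\, e$.  Each step of the path
\begin{equation} \label{detour}
\bar u, \quad (s,u,0), \quad (s,v,0), \quad \bar v
\end{equation}
is then an ordinary pair in $\theta_{x \join y}$, and the preceding paragraph
applies.

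\medskip
{\bf Claim 3:} $P$ is a $\K$-space with a descent, and $(\bar u,\bar v)$ is a
standard pair of distance $j$.
For $w_\nu=(s_\nu,t_\nu,\vare_\nu)$ with $\nu=1,2,3$, define
\begin{align*}
F_i(w_1,w_2,w_3) &= \begin{cases}
 w_1 & \text{if } f_i(s_1,s_2,s_3)=e, \\
 (f_i(s_1,s_2,s_3),\,t_1,\,0) & \text{otherwise,} \end{cases} \\
G_i(w_1,w_2,w_3) &= \bigl( s_1 \meet s_2 \meet s_3,\ g_i(t_1,t_2,t_3),\
 \vare \bigr),
\end{align*}
where $\vare=c_i(\vare_1,\vare_2,\vare_3)$ if all three arguments are special,
and $\vare=0$ otherwise.  The values of $G_i$ lie in $P$ because $\iota$ is a
homomorphism.  In the first case of the definition of $F_i$ we have $s_1=e$,
by \eqref{below}.  So in both cases $F_i$ acts on the first two coordinates by
$f_i(s_1,s_2,s_3)$ and $t_1$.

Each of $\meet$, $F_i$ and $G_i$ therefore acts contractively on the first two
coordinates.  It could fail to preserve $\theta_x$ only by sending
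$\theta_x$-related arguments to $\bar u$ and $\bar v$ when $j \nleq x$.  For
$\meet$ and $G_i$, a special value requires all the arguments to be special,
and $\theta_x$-related special elements are equal when $j \nleq x$.  For
$F_i$, a special value is equal to the first argument.  So all these
operations are contractive.  With Claims 1 and~2, this shows that $P$ is a
$\K$-space.

We check that $F_1,\dots,F_k,G_1,\dots,G_l$ is a descent.  Condition
\eqref{below} holds in each coordinate.  Equations \eqref{first} and
\eqref{last}, and the links \eqref{link} among the $F_i$ and among the $G_i$,
are inherited from $E$, $T$ and $\{0,1\}$.  For the remaining link, let
$w=(s,t,\vare)$ and $w'=(s',t',\vare')$.  Then $F_k(w,w,w')$ and
$G_1(w,w',w')$ are both equal to $w$ if $s=s'=e$, and both equal to
$(s \meet s',t,0)$ otherwise.

On $\{\bar u,\bar v\}$, each $F_i$ is the first projection and $G_i$ acts as
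$c_i$.  This is again a Boolean descent, so the pair is standard.

\medskip
{\bf Claim 4:} $\msc C \cup \{P\}$ is coherent.
By Lemma~\ref{prod2}, the collection $\msc C \cup \{E \times T\}$ is coherent.
An ordinary pair in $P$ has the same distance as its projection to
$E \times T$.  It yields that projection, and by \eqref{path} the projection
yields it.  Hence coherence holds among all the pairs that are ordinary or lie
in $\msc C \cup \{E \times T\}$.  Call these pairs \emph{old}.  Their
distances have the form $\beta(y)$.

Suppose that an old pair has distance $\beta(y) \leq j$.  Then $y \leq a$.
The pair $(\bar u,\bar v)$ yields its projection, which is an old pair of
distance $\beta(a)$, and this in turn yields the given pair.

Suppose that an old pair has distance $\beta(y) \geq j$.  Then $y \geq a$, and
$y \nleq b$ by (D3).  Use (E2) to choose $s \neq e$ with $s \,\theta_y\, e$.
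Each step of \eqref{detour} is an old pair of distance at most $\beta(y)$, and
so is yielded by the given pair.  Therefore the given pair yields
$(\bar u,\bar v)$.

\medskip
Thus $\msc C \cup \{P\}$ satisfies (A1) and (A2).  It satisfies (A3) by (D1),
Claim~3 and Lemma~\ref{align}.
\end{proof}

\section{Representations of bounded lattices} \label{bounded}

We can now put the pieces together.

\begin{thm} \label{jointhm}
The following are equivalent for a finite lattice $\K$.
\begin{enumerate}
\item $\K$ is bounded.
\item $\K$ is isomorphic to the congruence lattice of a finite algebra that
has a semilattice operation and generates a congruence $n$-permutable variety
for some $n$.
\item $\K$ is isomorphic to the congruence lattice of a finite algebra that
generates a variety omitting types $\mathbf 1,\mathbf 2,\mathbf 4,\mathbf 5$.
\item $\K$ is isomorphic to the congruence lattice of a finite algebra in a
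congruence join semidistributive variety.
\end{enumerate}
\end{thm}

\begin{proof}
The implications from (2) to (3) and from (3) to (4) follow from (B4) and
(B5).  Assume (4).  The variety generated by the algebra is also congruence
meet semidistributive, by (B5).  Hence $\K$ is upper bounded by (B4), and
bounded by (B3).

Now assume (1).  For the one-element lattice, a one-element space forms an
adequate collection.  So by (B2) and Lemma~\ref{step}, there is an adequate
collection $\msc C$ of $\K$-spaces.  Let $X$ be the product of its members,
and let $f_1,\dots,f_k$ be a descent on $X$.  Form the finite algebra $\A$ on
$X$ whose operations are $\meet$, $f_1,\dots,f_k$, and all the contractive
maps $X \to X$.

Each $\theta_x$ is a congruence of $\A$.  By Lemma~\ref{prod2}, the congruence
generated by a pair $(s,t)$ is all of $\theta_{\delta(s,t)}$.  Every
congruence is a join of principal ones, so $x \mapsto \theta_x$ maps $\K$
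homomorphically onto $\op{Con}\,\A$.  If $x \nleq y$, then by (A3) some member
of $\msc C$ contains a pair in $\theta_x - \theta_y$, and hence so does $X$.
Thus $\K \cong \op{Con}\,\A$.

Finally, for $1 \leq i \leq k$ put
\[ h_i(x,y,z)=f_i(x,y,z), \qquad h_{k+i}(x,y,z)=f_{k+1-i}(z,y,x) . \]
Equations \eqref{first}--\eqref{last} give
\[ h_1(x,z,z)=x, \qquad h_i(x,x,z)=h_{i+1}(x,z,z) \ \ (i<2k), \qquad
   h_{2k}(x,x,z)=z , \]
both sides of the link at $i=k$ being $x \meet z$.  These are the identities
of Hagemann and Mitschke~\cite{HaM}, so $\A$ generates a congruence
$(2k+1)$-permutable variety.
\end{proof}

No single $n$ will serve for all bounded lattices.  For each $n$, the
congruence $n$-permutable varieties satisfy a nontrivial congruence
identity~\cite{PL}, while the finite bounded lattices generate the variety of
all lattices~\cite[Chapter II]{FJN}.

Lower and upper boundedness can be tested in polynomial
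time~\cite[Chapter XI]{FJN}, and each is preserved by sublattices, homomorphic
images and finite products.  This gives the following contrast
with~\cite{OAI1}.

\begin{cor} \label{decide}
Let $\msc M$ be the class of congruence meet semidistributive varieties, or
the class of congruence join semidistributive varieties, or the class of those
varieties of either kind that are congruence $n$-permutable for some $n$.
Then the congruence lattices of the finite algebras in members of $\msc M$
form, up to isomorphism, a class that is closed under sublattices, homomorphic
images and finite products.  Membership in this class is decidable in
polynomial time.
\end{cor}

\section{Lattices of theories} \label{theories}

We return to the setting that motivated~\cite{AN1,AN2}.  First consider
equational theories.

\begin{cor} \label{varieties}
A finite lattice $\K$ is isomorphic to an interval in the lattice of
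equational theories of a locally finite, congruence meet semidistributive
variety if and only if $\K$ is upper bounded.  In that case $\K$ is isomorphic
to a principal ideal in the lattice of equational theories of a finitely
generated variety of semilattices with operators.
\end{cor}

\begin{proof}
The equational theories of a variety are the fully invariant congruences of
its free algebra $\mathbf F(\omega)$.  Restricting them to the retract
$\mathbf F(n)$ is a lattice homomorphism into $\op{Con}\,\mathbf F(n)$.  It is
one-to-one on a given finite interval when $n$ is large.  So the condition is
necessary, by (B4).

Conversely, let $\K \dot+ \mathbf 1 \cong \op{Con}(\S,+,0,\msc F)$ with $\S$
finite, as in Theorem~\ref{meetthm}.  Let $R_0$ be the set of all
$(+,0)$-endomorphisms of $\S$ that preserve every congruence of
$(\S,+,0,\msc F)$, written on the right.  It is a semiring under pointwise
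join and composition.  Make $R=\{0,1\} \times S \times R_0$ into a semiring
$\R$, with componentwise join as addition and
\[ (\vare,s,r)(\vare',s',r') = (\vare\vare',\ \vare s' + s r',\ r r') . \]

Left $\R$-semimodules are semilattices with operators.  An identity
$\sum r_i x_i \approx \sum r'_i x_i$ is equivalent to the identities
$r_i x \approx r'_i x$ taken together.  So this variety is generated by its
finite member $R$, and its lattice of equational theories is isomorphic to
$\op{Con}\,\R$.

Let $\kappa$ be the kernel of $(\vare,s,r) \mapsto (\vare,r)$.  A congruence
$\theta$ of $(\S,+,0,\msc F)$ gives a congruence of $\R$ below $\kappa$, which
relates $(\vare,s,r)$ to $(\vare,s',r)$ when $s \,\theta\, s'$.  Every
congruence below $\kappa$ arises in this way, because
\begin{gather*}
(1,0,0)(\vare,s,r)(0,0,1)=(0,s,0), \qquad
(0,s,0)+(\vare,0,r)=(\vare,s,r), \\
(0,s,0)(0,0,r)=(0,sr,0) .
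\end{gather*}
Hence $\id\kappa \cong \K \dot+ \mathbf 1$, and $\K$ is isomorphic to a
principal ideal of $\op{Con}\,\R$.
\end{proof}

Next consider \emph{implicational theories without equality}.  These are the
sets of implications $\&_i\, \alpha_i \implies \alpha$, between atomic
formulae not involving $\approx$, that are closed under consequence.
Nation~\cite{JBN} represented every lattice $\op{Con}(\S,+,0,\msc F)$ by such
theories.  For our lattices the base theory can be that of a finite structure.

\begin{cor} \label{noequality}
For every finite upper bounded lattice $\K$ there is a finite structure $\M$,
of finite type, such that the implicational theories without equality that
contain the theory of\/ $\M$ form a lattice isomorphic to
$\K \dot+ \mathbf 1$.
\end{cor}

\begin{proof}
Take $A$ and $\msc H$ from Section~\ref{upper}, for the dual of $\K$.  Let
$\M$ have universe $A$, the operations $\msc H$, the constant $1$, and a unary
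predicate $P_s=\fil s$ for each $s \in A$.  Then $\M$ satisfies $P_0(x)$ and
$P_s(1)$, together with
\[ P_s(x) \ \&\ P_t(x) \iff P_{s+t}(x), \qquad
   P_s(h(x)) \iff P_{h^*(s)}(x) . \]
In any model of these laws, send each element $y$ to the greatest $s$ for
which $P_s(y)$ holds.  This is a homomorphism to $\M$ that also reflects the
predicates.  So the model satisfies the same implications as its image, a
substructure of $\M$.

If $X$ and $Y$ are substructures of $\M$, then $(x,y) \mapsto x \meet y$ is a
homomorphism from $X \times Y$ onto a substructure containing $X \cup Y$, and
it too reflects the predicates.  It follows that each theory in question is
the theory of the largest substructure of $\M$ satisfying it, and that this
substructure is closed under meets.

Finally, let $X$ be a substructure closed under meets, let $z \notin X$, and
let $z'$ be the least element of $X$ above $z$.  The implication
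$P_z(x) \implies P_{z'}(x)$ holds in $X$ and fails at $z$.  Thus the lattice
of theories is dually isomorphic to the subalgebra lattice of
$(A,\meet,1,\msc H)$, and Lemma~\ref{subs} applies.
\end{proof}

\section{Summary and questions to pursue}

The congruence lattices of finite algebras are now known for the following
classes of varieties.
\begin{itemize}
\item For congruence distributive varieties, they are the finite distributive
lattices.
\item For congruence join semidistributive varieties, with or without
$n$-permutability, they are the finite bounded lattices.
\item For congruence meet semidistributive varieties, and already for
semilattices with operators, they are the finite upper bounded lattices.
\end{itemize}

These results do not solve the Birkhoff--Mal'cev problem, even for locally
finite quasivarieties.  A finite lattice of subquasivarieties of a locally
finite quasivariety is lower bounded~\cite{ADG,HN}.
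Corollary~\ref{noequality} gives a converse for lattices with one atom, but
only in the absence of equality.  With equality, the operators of
Section~\ref{upper} give rise to equations $h(x) \approx h'(y)$, and these can
define additional subquasivarieties.  We close with four questions.

\begin{enumerate}
\item If $\K$ is a finite upper bounded lattice, is $\K \dot+ \mathbf 1$ the
lattice of quasi-equational theories of a locally finite quasivariety?
\item Which finite lattices with more than one coatom are isomorphic to
$\op{Con}(\S,+,0,\msc F)$ with $\S$ finite?  Here the equa-interior operator
of~\cite{AN1} imposes further restrictions.
\item Our constructions take a product of earlier objects at every step, so
the algebras are very large.  How small can they be, and how fast must $n$
grow in Theorem~\ref{jointhm}?
\item Is the finite lattice representation problem decidable for any of the
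three Hobby--McKenzie classes that admit type $\mathbf 2$?
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{KA} K. Adaricheva, \emph{Two embedding theorems for lower bounded
lattices}, Algebra Universalis \textbf{36} (1996), 425--430.

\bibitem{ADG} K. Adaricheva, W. Dziobiak and V. A. Gorbunov, \emph{Finite
atomistic lattices that can be represented as lattices of quasivarieties},
Fund. Math. \textbf{142} (1993), 19--43.

\bibitem{AHNN} K. Adaricheva, J. Hyndman, J. B. Nation and J. Nishida,
\emph{A Primer of Subquasivariety Lattices}, Springer, 2022.

\bibitem{AN1} K. Adaricheva and J. B. Nation, \emph{Lattices of
quasi-equational theories as congruence lattices of semilattices with
operators, Part I}, arXiv:1106.2203.

\bibitem{AN2} K. Adaricheva and J. B. Nation, \emph{Lattices of
quasi-equational theories as congruence lattices of semilattices with
operators, Part II}, arXiv:1106.2204.

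\bibitem{AD} A. Day, \emph{Characterizations of finite lattices that are
bounded-homomorphic images or sublattices of free lattices}, Canad. J. Math.
\textbf{31} (1979), 69--78.

\bibitem{DF} A. Day and R. Freese, \emph{A characterization of identities
implying congruence modularity, I}, Canad. J. Math. \textbf{32} (1980),
1140--1167.

\bibitem{FJN} R. Freese, J. Je\v{z}ek and J. B. Nation, \emph{Free Lattices},
Math. Surveys Monogr. \textbf{42}, Amer. Math. Soc., 1995.

\bibitem{FKN} R. Freese, K. Kearnes and J. B. Nation, \emph{Congruence
lattices of congruence semidistributive algebras}, in: Lattice Theory and its
Applications, Heldermann, 1995, 63--78.

\bibitem{FN} R. Freese and J. B. Nation, \emph{Congruence lattices of
semilattices}, Pacific J. Math. \textbf{49} (1973), 51--58.

\bibitem{HaM} J. Hagemann and A. Mitschke, \emph{On $n$-permutable
congruences}, Algebra Universalis \textbf{3} (1973), 8--12.

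\bibitem{HM} D. Hobby and R. McKenzie, \emph{The Structure of Finite
Algebras}, Contemp. Math. \textbf{76}, Amer. Math. Soc., 1988.

\bibitem{HN} J. Hyndman and J. B. Nation, \emph{The Lattice of
Subquasivarieties of a Locally Finite Quasivariety}, Springer, 2018.

\bibitem{KK} K. Kearnes, \emph{Congruence join semidistributivity is
equivalent to a congruence identity}, Algebra Universalis \textbf{46} (2001),
373--387.

\bibitem{HK} H. Kurzweil, \emph{Endliche Gruppen mit vielen Untergruppen},
J. Reine Angew. Math. \textbf{356} (1985), 140--160.

\bibitem{PL} P. Lipparini, \emph{$n$-permutable varieties satisfy non trivial
congruence identities}, Algebra Universalis \textbf{33} (1995), 159--168.

\bibitem{JBN} J. B. Nation, \emph{Lattices of theories in languages without
equality}, Notre Dame J. Form. Log. \textbf{54} (2013), 167--175.

\bibitem{OAI1} OpenAI, \emph{Finite congruence lattices: characterization and
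undecidability}, preprint, 2026, github.com/openai/math.

\bibitem{OAI2} OpenAI, \emph{A negative solution to the finite lattice
representation problem}, preprint, 2026, github.com/openai/math.

\bibitem{DP} D. Papert, \emph{Congruence relations in semi-lattices},
J. London Math. Soc. \textbf{39} (1964), 723--729.

\bibitem{SVP} S. V. Polin, \emph{Identities in congruence lattices of
universal algebras}, Mat. Zametki \textbf{22} (1977), 443--451.

\bibitem{PT} P. Pudl\'ak and J. T\r{u}ma, \emph{Yeast graphs and fermentation
of algebraic lattices}, in: Lattice Theory (Szeged, 1974), Colloq. Math. Soc.
J\'anos Bolyai \textbf{14}, North-Holland, 1976, 301--341.

\bibitem{VBR} V. B. Repnitski\u{\i}, \emph{On finite lattices which are
embeddable in subsemigroup lattices}, Semigroup Forum \textbf{46} (1993),
388--397.

\end{thebibliography}

\end{document}
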